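\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Fbar}{\overline{\mathsf{F}}}
\newcommand{\Syn}{\mathbb{S}}
\newcommand{\Mod}{\mathbb{M}\mathrm{od}}
\newcommand{\Dhat}{\widehat{\mathbb{D}}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\Tab}{\mathrm{Tab}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\sto}{\nrightarrow}
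\newcommand{\To}{\Rightarrow}
\newcommand{\ext}{\triangleright}
\newcommand{\lift}{\triangleleft}

\title{A Conservative Hierarchy of Internal Logics for Virtual Double Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nasu's type theory FVDblTT has a small core and five optional constructors, which stand for
hom-profunctors, coends, two kinds of ends, and comprehension.
We strengthen the syntax-semantics biadjunction for the core to a biequivalence,
and we prove it for every choice of constructors, at each of three levels of compatibility with finite products.
We then show that an inclusion between these calculi is conservative, in the sense of being bijective on terms and proofs,
exactly when it does not raise the level.
In particular, the calculus with all five constructors is an internal language for every
cartesian fibrational virtual double category, whether or not the corresponding structures exist in it.
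The proof rests on a structure-preserving embedding into a closed equipment with tabulators.
\end{abstract}

\maketitle

\section{Introduction}

A proof in category theory often passes through constructions that its statement does not mention.
One compares two hom-sets by way of a coend, an end, or a comma category.
When the proof is moved to enriched or internal categories,
these auxiliary objects may cease to exist although the statement still makes sense.
Formal category theory accommodates such situations by working in a
\emph{virtual double category} (VDC) \cite{CS10}, where none of them is assumed.

Nasu \cite{Nas24} introduced a language for this setting, \emph{fibrational virtual double type theory} (FVDblTT).
Its core has substitution and finite products, and is interpreted in cartesian fibrational VDCs (CFVDCs).
Five constructors can be added to it: paths, composites, right extensions, right lifts, and comprehension.
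The main theorem of \cite{Nas24} is a biadjunction between specifications in the core and CFVDCs
whose counit is an equivalence.
For the additional constructors, that paper outlines a procedure, and leaves open both the treatment of substitution
and the splitting lemma that the procedure needs.
It does not compare the extended calculi with the core.

We pursue three desiderata.
\begin{enumerate}
\item[(i)] The duality between syntax and semantics should be a biequivalence, and should cover the additional constructors.
\item[(ii)] Adding a constructor should neither create nor identify proofs of statements that do not mention it.
\item[(iii)] A model that lacks some constructors should embed in one that has them all, without losing those it has.
\end{enumerate}

\subsection{Syntax and Semantics}
The five constructors correspond to units $U$, composites $\odot$, extensions $\ext$, lifts $\lift$, and tabulators $\Tab$.
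A \emph{fragment} $\F$ is a set of constructors together with a \emph{level} $0$, $1$, or $2$.
Level $1$ adds the rule that the unit on the terminal type is terminal.
Level $2$ further adds the rule that composition commutes with products.
Both rules are taken from \cite[Appendix B]{Nas24}.
There are $56$ fragments (Definition~\ref{def:fragment}).
The models of the smallest are all CFVDCs, and those of the largest are the cartesian equipments
with extensions, lifts, and tabulators.
We write $\Syn_\F(T)$ for the syntactic VDC of a specification $T$ in the fragment $\F$.

\begin{maintheorem}
Let $\F$ be a fragment.
\begin{enumerate}
\item[(i)] $\Syn_\F$ is a biequivalence from the $2$-category of $\F$-specifications to that of small $\F$-models
(Theorem~\ref{thm:biequiv}).
\item[(ii)] Let $\F'$ be a fragment containing $\F$. The canonical functor $\Syn_\F(T)\to\Syn_{\F'}(T)$ is fully faithful
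for every $\F$-specification $T$ if and only if $\F$ and $\F'$ have the same level (Theorem~\ref{thm:cons}).
\item[(iii)] Every small $\F$-model admits a fully faithful functor, preserving its $\F$-structure,
into a model of the same level with all five constructors (Theorem~\ref{thm:embed}).
\end{enumerate}
\end{maintheorem}

For the smallest fragment, part (i) gives a biadjunction whose unit and counit are both equivalences.
We allow symbols to have compound arities.
This is needed even for the counit statement of \cite{Nas24}, as Remark~\ref{rem:arity} explains.

\subsection{Realizing the desiderata}
\subsubsection*{(i) Biequivalence}
We make all constructors commute strictly with substitution by adapting the local universes of
Lumsdaine and Warren \cite{LW15}.
A functor that preserves structure up to isomorphism is then replaced by a strict one.
For this we use a lifting argument familiar from two-dimensional monad theory \cite{BKP89,Lac07}.

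\subsubsection*{(ii) Conservativity}
An embedding theorem shows that the larger calculus proves no new equations between old proofs.
To show that it has no new proofs either, we glue its syntactic VDC to the target of the embedding.
This follows Lafont's argument for cartesian closed categories \cite{Laf88}.

\subsubsection*{(iii) Embedding}
Paths of loose arrows can be concatenated even when they cannot be composed,
so presheaves on the category of paths have all composites and extensions.
We localize them, in the manner of Day \cite{Day72}, to keep the existing composites.
We then pass to monoids and bimodules to keep the existing units.

\subsection{Related Work}
Besides \cite{Nas24}, the closest work is the type theory VETT of New and Licata \cite{NL23},
which is sound and complete for hyperdoctrines of virtual equipments.
Its connectives are built in, and its models are required to have them.
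Splitting of restrictions is due to Arkor and McDermott \cite[Theorem A.1]{AM24},
and it is extended to local products in \cite{Nas24}.
A biequivalence of the kind in part (i) is known for Martin-L\"of type theory \cite{CD14}.

Several Yoneda-type embeddings precede part (iii).
Par\'e \cite{Par11} embeds a double category into a VDC of lax functors to spans,
and Arkor \cite{Ark25} identifies this VDC with monoids and bimodules in an exponential.
Our construction starts from that exponential, taken for the double category of paths \cite{DPP06}.
Conditions for such VDCs to have composites are given by Par\'e \cite{Par13} and by Thompson and Carlson \cite{TC26}.
Myers \cite{Mye20} embeds a virtual equipment into the categories enriched in it, preserving composites.
What part (iii) adds is a target that has all five constructors, together with
preservation of any given set of them, of products, and of the level.

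Gluing proofs of conservativity for linear type theories appear in \cite{Has99,Shu20}.
We know of no earlier conservativity theorem for FVDblTT or VETT.

\subsection{Outline}
Section~\ref{sec:prelim} defines the fragments and their models, and Section~\ref{sec:tt} presents the calculi.
Sections~\ref{sec:biequiv}, \ref{sec:embed}, and~\ref{sec:cons} prove the biequivalence, the embedding theorem,
and conservativity, in that order.
Appendix~\ref{app} contains the part of the embedding theorem that concerns level $2$.

\section{Preliminaries on Virtual Double Categories}\label{sec:prelim}

We use VDCs, their functors, and their tight transformations as in \cite{CS10}.
Smallness refers to a fixed Grothendieck universe.

A VDC $\bb D$ has a category $\bb D_t$ of objects and tight arrows, and it has loose arrows $\alpha\colon I\sto J$.
A \emph{path} $p=(\alpha_1;\dots;\alpha_n)$ is a composable sequence of loose arrows.
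We write $d_0p,d_1p$ for its endpoints, $\epsilon_X$ for the empty path at $X$, and $pq$ for concatenation.
A cell $\mu\colon p\To\beta$ lies \emph{over} a pair $(s,t)$ of tight arrows, and it is \emph{globular} if both are identities.
Composition of cells is written $\nu\{\mu_1;\dots;\mu_n\}$.
If $\nu$ has empty domain, it is composed with a tight arrow instead, and we write $\nu\{s\}$.

A functor is \emph{fully faithful} if it is bijective on tight arrows with given endpoints and on cells with a given frame.
It is an equivalence if and only if it is also essentially surjective on objects and on loose arrows \cite[\S2]{Nas24}.

A \emph{restriction} is a cell $\kappa\colon\alpha[s;t]\To\alpha$ over $(s,t)$ through which every cell into $\alpha$
over $(ss',tt')$ factors by a unique cell over $(s',t')$.
When all restrictions exist, a globular cell $\mu\colon(\alpha_1;\dots;\alpha_n)\To\beta$ has restrictions as well.
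The cell $\mu[s_0;\dots;s_n]$ is the unique globular cell with
$\kappa\{\mu[s_0;\dots;s_n]\}=\mu\{\kappa;\dots;\kappa\}$.

\begin{definition}[{\cite[\S2]{Nas24}}]
A \emph{CFVDC} is a VDC with restrictions, finite products in $\bb D_t$,
and finite local products $\top,\wedge$ that are preserved by restriction.
Here a globular cell $p\To\alpha\wedge\beta$ is the same as a pair of globular cells $p\To\alpha$ and $p\To\beta$,
and there is exactly one globular cell $p\To\top$.
We put $\alpha\times\beta=\alpha[\pi_0;\pi_0]\wedge\beta[\pi_1;\pi_1]$.
\end{definition}

\begin{definition}[{\cite{CS10,GP99}, \cite[\S4]{Nas24}}]\label{def:structures}
Let $\bb D$ be a VDC with restrictions.
\begin{enumerate}
\item A globular cell $p\To\gamma$ is \emph{opcartesian} if composing with it is a bijection from cells
$q\gamma q'\To\delta$ to cells $qpq'\To\delta$, for all $q,q',\delta$ and over every pair of tight arrows.
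A \emph{unit} is an opcartesian cell $\eta\colon\epsilon_I\To U_I$.
A \emph{composite} is an opcartesian cell $\varrho\colon(\alpha;\beta)\To\alpha\odot\beta$.
It is \emph{stable} if every $\varrho[s;1;t]$ is opcartesian.

\item An \emph{extension} is a globular cell $\varpi\colon(\alpha;\alpha\ext\beta)\To\beta$ that induces a bijection
from globular cells $p\To\alpha\ext\beta$ to globular cells $\alpha p\To\beta$.
It is \emph{stable} if every $\varpi[1;s;t]$ is an extension.
Equivalently, $\psi\mapsto\varpi\{\kappa;\psi\}$ is always a bijection
\begin{equation}\label{eq:stable}
\{\,p\To\alpha\ext\beta\text{ over }(s,t)\,\}\;\cong\;\{\,\alpha[1;s]\,p\To\beta\text{ over }(1,t)\,\}.
\end{equation}
\emph{Lifts} $\varpi'\colon(\beta\lift\alpha;\alpha)\To\beta$ and their stability are defined symmetrically.

\item A \emph{tabulator} of $\alpha\colon I\sto J$ is a cell $\tau\colon\epsilon_{\Tab\,\alpha}\To\alpha$ over a pair $(l,r)$
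such that every cell $\epsilon_X\To\alpha$ is $\tau\{t\}$ for a unique $t\colon X\to\Tab\,\alpha$.

\item Suppose that $\bb D$ has units.
Write $U_f$ for the cell between units induced by a tight arrow $f$, and a dot for the actions of units on loose arrows.
A tabulator is \emph{unital} if, for all $p,t,t'$, the map $\mu\mapsto(U_l\{\mu\},U_r\{\mu\})$ is a bijection
from the cells $p\To U_{\Tab\,\alpha}$ over $(t,t')$ to the pairs of cells
$\varsigma\colon p\To U_I$ over $(lt,lt')$ and $\vartheta\colon p\To U_J$ over $(rt,rt')$ such that
$\varsigma\cdot\tau\{t'\}=\tau\{t\}\cdot\vartheta$.
\end{enumerate}
An \emph{equipment} is a VDC with restrictions, units, and composites.
It is \emph{closed} if it has extensions and lifts.
\end{definition}

Every statement below about extensions has a mirror image for lifts, which we use without repeating the proof.

Stability is automatic when units exist. Put $s_*=U[s;1]$ and $s^*=U[1;s]$.
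By \cite[\S7]{CS10}, $\alpha[s;t]$ is the composite of $(s_*;\alpha;t^*)$,
and cells $p\To\beta$ over $(s,t)$ correspond to globular cells $s^*p\,t_*\To\beta$.
Hence composites are stable by associativity,
and both sides of \eqref{eq:stable} correspond to the globular cells $\alpha s^*p\,t_*\To\beta$.

\begin{definition}\label{def:fragment}
A \emph{fragment} $\F$ is a subset of $\{U,\odot,\ext,\lift,\Tab\}$ together with a level in $\{0,1,2\}$.
We require $U\in\F$ at level $1$ and $U,\odot\in\F$ at level $2$.
An \emph{$\F$-model} is a CFVDC that has the structures listed in $\F$, stably in the case of $\odot,\ext,\lift$,
and satisfies the following conditions.
\begin{enumerate}
\item[(C1)] If $U\in\F$, the canonical cells $U_{I\times J}\To U_I\times U_J$ are invertible.
\item[(C2)] If $U,\Tab\in\F$, the tabulators are unital.
\item[(L1)] At levels $1$ and $2$, the cell $U_1\To\top$ is invertible.
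\item[(L2)] At level $2$, the canonical cells
$(\alpha\times\gamma)\odot(\beta\times\delta)\To(\alpha\odot\beta)\times(\gamma\odot\delta)$ are invertible.
\end{enumerate}
An \emph{$\F$-functor} is a functor that preserves restrictions, finite tight and local products, and the structures in $\F$,
in the sense of sending universal data to universal data.
Small $\F$-models, $\F$-functors, and transformations form a $2$-category $\mathbf{CFVDC}_\F$.

We write $\F\le\F'$ if $\F'$ has all the constructors of $\F$ and at least its level.
We write $\Fbar$ for the fragment with all five constructors and the same level as $\F$.
\end{definition}

\begin{remark}
These conditions are the compatibility rules of \cite[Appendix B]{Nas24} for units, composites, and comprehension.
We attach (C1) to the units because it is the instance of (C2) for $\top\colon I\sto J$, whose tabulator is $I\times J$.
The same appendix also lists a rule making $\ext$ commute with products.
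We omit it because it fails for relations.
On one-point sets it would equate $(a\to b)\wedge(c\to d)$ with $(a\wedge c)\to(b\wedge d)$,
and these differ when only $a$ is true.
\end{remark}

\begin{example}\label{ex:small}
The following CFVDCs have one object, one tight arrow, and at most one cell in each frame.
\begin{enumerate}
\item In $\bb N_{\mathrm{lin}}$ the loose arrows are the subsets of $\mathbf N=\{0,1,2,\dots\}$.
There is a cell $(a_1;\dots;a_n)\To b$ when $a_1+\dots+a_n\subseteq b$, the empty sum being $\{0\}$.
Local products are intersections.
\item In $\bb N_{\mathrm{aff}}$ the loose arrows are the natural numbers.
There is a cell $(a_1;\dots;a_n)\To b$ when $a_1+\dots+a_n\ge b$.
Here $\wedge$ is the maximum and $U=\top=0$, so this is a model of $\{U\}$ at level $1$.
\end{enumerate}
\end{example}

Finally, we recall the VDC $\Mod(\bb X)$ associated with a VDC $\bb X$ \cite{CS10}.
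Its objects are monoids $(A,M)$, where $M\colon A\sto A$ has a unit and an associative multiplication.
Its tight arrows are monoid morphisms and its loose arrows are bimodules.
Its cells are the cells of $\bb X$ that are equivariant at both ends and balanced at the inner vertices.
For a cell with empty domain, the condition is that the left and right actions on it agree.
The unit on $(A,M)$ is $M$, and restrictions are computed in $\bb X$ when they exist there.
Let $V\colon\Mod(\bb X)\to\bb X$ be the forgetful functor.

\begin{theorem}[{\cite[Theorem 11.5]{Shu08}}]\label{thm:shulman}
If $\bb X$ is a closed equipment whose loose hom-categories have equalizers and coequalizers,
then $\Mod(\bb X)$ is a closed equipment.
The composite of bimodules $P$ and $Q$ over $(B,M)$ is the coequalizer of $P\odot M\odot Q\rightrightarrows P\odot Q$.
\end{theorem}

\begin{lemma}\label{lem:mod}
\begin{enumerate}
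\item If $\bb X$ has units, then $I\mapsto(I,U_I)$ defines a fully faithful, unit-preserving functor
$\iota\colon\bb X\to\Mod(\bb X)$ with $V\iota=1$.
\item Let $\mu$ be a binary globular cell of $\Mod(\bb X)$.
If $V\mu$ is a composite, an extension, or a lift, then so is $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A monoid morphism over $f$ preserves units, so it must be $U_f$.
Every remaining axiom for morphisms, bimodules, and cells is an equation between cells with units in their domain,
and it holds after composing with $\eta$.

(2) Let $\theta$ be a cell of $\Mod(\bb X)$ to be factored, and let $\psi$ be its unique factorization in $\bb X$.
We must check the axioms of a cell of $\Mod(\bb X)$ for $\psi$.
If $V\mu$ is a composite, each axiom can be tested after precomposing with $\mu$.
Since $\mu$ is equivariant, it then becomes the same axiom for $\theta$.
If $V\mu$ is an extension, each axiom can be tested after applying $\mu\{1;-\}$.
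Since $\mu$ is balanced and right equivariant, it then becomes the axiom for $\theta$ at the same vertex.
\end{proof}

\section{Fragments of Fibrational Virtual Double Type Theory}\label{sec:tt}

\subsection{Syntax}
We treat a context as a single variable of a product type, and we make substitution an explicit operation.
The judgments are
\begin{gather*}
I\ \mathsf{type},\qquad x:I\vdash s:J,\qquad x:I;\,y:J\vdash\alpha\ \mathsf{protype},\\
x_0:I_0;\dots;x_n:I_n\mid a_1:\alpha_1;\dots;a_n:\alpha_n\vdash\mu:\beta\qquad(n\ge0),
\end{gather*}
together with equality judgments for each.
The last form defines the \emph{proterms}. We suppress variables from now on.
The calculus of a fragment $\F$ has three groups of rules.

\subsubsection*{Structural rules}
Terms form a category. Substitution $\alpha[s;t]$ into protypes and $\mu[s_0;\dots;s_n]$ into proterms is functorial.
There are identity proterms and an associative, unital prosubstitution $\nu\{\mu_1;\dots;\mu_n\}$.
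Substitution preserves identity proterms and prosubstitution.

\subsubsection*{Rules for constructors}
Read a cell into $\beta$ over $(s,t)$ as a proterm of protype $\beta[s;t]$.
Each of $1,\times,\top,\wedge$ and each constructor in $\F$ has a formation rule,
rules introducing its universal terms and proterms, and a rule giving the factorization in its universal property.
The $\beta$- and $\eta$-equations say that factorization is inverse to composition with the universal data.
For example, $\odot$ has the proterm $\alpha;\beta\vdash\varrho:\alpha\odot\beta$ and the rules
\[
\frac{q;\alpha;\beta;q'\vdash\mu:\delta}{q;\alpha\odot\beta;q'\vdash\mathsf{ind}(\mu):\delta},\qquad
\mathsf{ind}(\mu)\{1;\varrho;1\}\equiv\mu,\qquad
\mathsf{ind}(\nu\{1;\varrho;1\})\equiv\nu .
\]
Condition (C2) is expressed in the same way.
Conditions (C1), (L1), and (L2) are expressed by proterms inverse to the canonical ones.

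\subsubsection*{Substitution into constructors}
We impose those of the following equations that make sense in $\F$:
\begin{equation}\label{eq:subst}
\begin{aligned}
\top[s;t]&\equiv\top,\\
(\alpha\wedge\beta)[s;t]&\equiv\alpha[s;t]\wedge\beta[s;t],&\pi_i[s;t]&\equiv\pi_i,\\
(\alpha\odot\beta)[s;t]&\equiv\alpha[s;1]\odot\beta[1;t],&\varrho[s;1;t]&\equiv\varrho,\\
(\alpha\ext\beta)[s;t]&\equiv\alpha[1;s]\ext\beta[1;t],&\varpi[1;s;t]&\equiv\varpi,\\
(\beta\lift\alpha)[s;t]&\equiv\beta[s;1]\lift\alpha[t;1],\qquad&\varpi'[s;t;1]&\equiv\varpi'.
\end{aligned}
\end{equation}
Thus substitution passes under binders in the usual way.
This is the first of the two options discussed in \cite[\S4]{Nas24}.
The path protype from $s$ to $t$ is $U_I[s;t]$.
We regard a protype isomorphism as a pair of mutually inverse proterms, as in the translation of \cite[\S6]{Nas24}.

\subsection{Semantics}
\begin{definition}
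An $\F$-model is \emph{split} if all its universal data are chosen in such a way that
the chosen restriction cells contain the identities and are closed under composition, and \eqref{eq:subst} holds.
A functor between split models is \emph{strict} if it preserves the choices.
\end{definition}

Each rule above is a finitary partial operation, with domain given by equations, or an equation between such operations.
The rules therefore form a finitary essentially algebraic theory.

\begin{lemma}\label{lem:algebras}
The category of algebras for this theory is equivalent to the category of split $\F$-models and strict functors.
\end{lemma}

\begin{proof}
We follow the construction of the syntactic VDC in \cite[\S6]{Nas24}.
Given an algebra, let the cells into $\beta$ over $(s,t)$ be the proterms of protype $\beta[s;t]$.
The composite of $\nu$ with cells $\mu_i$ over $(s_{i-1},s_i)$ is $\nu[s_0;\dots;s_n]\{\mu_1;\dots;\mu_n\}$,
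to be read as $\nu[s_0]$ when $n=0$.
The structural rules make this a VDC.
The identity proterm of $\alpha[s;t]$ is a restriction cell, and restriction of globular cells is substitution.
The other rules state the universal properties and \eqref{eq:subst}.

Conversely, the globular cells of a split model form an algebra,
whose factorization operations are uniquely determined by the universal properties.
The two constructions are mutually inverse, because every cell factors uniquely as a globular cell followed by a chosen restriction cell.
\end{proof}

\begin{lemma}[Splitting]\label{lem:split}
Every $\F$-model $\bb D$ is equivalent to a split $\F$-model $\bb D^\spl$.
\end{lemma}

\begin{proof}
Choose the universal data of $\bb D$ arbitrarily.
Let $\bb D^\spl$ have the same tight category.
A loose arrow $I\sto J$ is a triple $A=(s,\alpha,t)$ with $s\colon I\to I'$, $\alpha\colon I'\sto J'$, and $t\colon J\to J'$.
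Put $|A|=\alpha[s;t]$, and let the cells between triples be the cells of $\bb D$ between these loose arrows.
Then $|{-}|$ is an equivalence, so $\bb D^\spl$ is an $\F$-model.

Put $A[f;g]=(sf,\alpha,tg)$.
Its restriction cell is the unique cell $|A[f;g]|\To|A|$ over $(f,g)$ that commutes with the restriction cells into $\alpha$.
By uniqueness, these cells contain the identities and are closed under composition.
For $A=(s,\alpha,t)$ and $B=(s',\beta,t')$ with suitable endpoints, put
\begin{align*}
\top&=(!,\top,!),&A\wedge B&=(\langle s,s'\rangle,\ \alpha\times\beta,\ \langle t,t'\rangle),\\
A\odot B&=(s,\ \alpha[1;t]\odot\beta[s';1],\ t'),&A\ext B&=(t,\ \alpha[s;1]\ext\beta[s';1],\ t'),\\
B\lift A&=(s',\ \beta[1;t']\lift\alpha[1;t],\ s).
\end{align*}
In each case, take as universal cells the restrictions of those of the middle entry along the two outer entries.
For example, $\varrho_{A,B}$ is the unique globular cell with
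\[
\kappa\{\varrho_{A,B}\}=\varrho\{c_A;c_B\},
\]
where $c_A\colon|A|\To\alpha[1;t]$ and $c_B\colon|B|\To\beta[s';1]$ are the canonical restriction cells.
These cells are universal by stability.

The substitutions in \eqref{eq:subst} leave each middle entry unchanged and act on the outer entries by precomposition.
This gives the left column of \eqref{eq:subst}.
In the right column, both sides of each equation are the restriction of the same cell along the same restriction cells, so they are equal.
Tight products, units, and tabulators are subject to no such equations and may be chosen freely.
\end{proof}

\section{A syntax-semantics biequivalence}\label{sec:biequiv}

\subsection{Syntactic presentation of models}
\begin{definition}
An \emph{$\F$-specification} $T$ is a small well-ordered sequence of declarations.
Each declaration is one of the following:
\begin{itemize}
\item a type symbol;
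\item a term, protype, or proterm symbol, with its arity;
\item an equation between parallel terms or between parallel proterms.
\end{itemize}
Arities and equations may use any expressions that are well formed over the earlier declarations.
\end{definition}

The ordering is needed because comprehension lets types depend on protypes and terms depend on proterms.
Equations between types or between protypes cannot be declared.
Every specification in the sense of \cite{Nas24} is one in this sense,
once each isomorphism symbol is read as two proterm symbols and two equations.

For any essentially algebraic theory, the well-formed closed expressions modulo derivable equality
form an initial algebra \cite{PV07}.
Applying this to the rules of $\F$ extended by $T$, and using Lemma~\ref{lem:algebras},
we obtain a split $\F$-model $\Syn_\F(T)$.
Strict functors from $\Syn_\F(T)$ to a split model $\bb B$ correspond bijectively to \emph{interpretations} of $T$ in $\bb B$,
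that is, to assignments of values to the symbols that respect arities and equations.

\begin{definition}
The $2$-category $\mathbf{Spec}_\F$ has the $\F$-specifications as objects.
A $1$-cell $T\to T'$ is a \emph{translation}, meaning an interpretation of $T$ in $\Syn_\F(T')$.
A $2$-cell is a transformation between the induced strict functors.
It thus consists of a term for each type and a proterm for each protype, natural up to derivable equality.
\end{definition}

\begin{remark}\label{rem:arity}
In \cite{Nas24}, the arity of a symbol consists of other symbols.
Read literally, this is too narrow for the counit to be full.
Consider the specification associated there with a CFVDC $\bb D$.
It has a profunctor symbol $\ulcorner\top\urcorner$ naming the terminal loose arrow $1\sto1$.
The counit sends both this symbol and the protype $\top$ to a terminal loose arrow.
Yet there is no proterm from $\top$ to $\ulcorner\top\urcorner$.
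Indeed, sending every profunctor symbol to $\{0\}$ interprets the whole specification in $\bb N_{\mathrm{lin}}$,
where $\top=\mathbf N\not\subseteq\{0\}$.
Compound arities remove the problem, as the next lemma shows.
\end{remark}

Call a functor a \emph{surjective equivalence} if it is fully faithful, surjective on objects,
and surjective on the loose arrows between the images of any two objects.

\begin{lemma}\label{lem:assoc}
For every small split $\F$-model $\bb B$ there are an $\F$-specification $\Sp(\bb B)$
and a strict surjective equivalence $\Syn_\F(\Sp(\bb B))\to\bb B$.
\end{lemma}

\begin{proof}
We build specifications $T_k$ with strict functors $e_k\colon\Syn_\F(T_k)\to\bb B$, starting from the empty specification.
To obtain $T_{k+1}$, append the following to $T_k$:
\begin{itemize}
\item a type symbol for each object of $\bb B$;
\item for all types $I,J$ over $T_k$, a term symbol for each tight arrow $e_kI\to e_kJ$
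and a protype symbol for each loose arrow $e_kI\sto e_kJ$;
\item for each globular frame over $T_k$, a proterm symbol for each cell of $\bb B$ filling its image;
\item an equation for each parallel pair of terms or proterms over $T_k$ that $e_k$ identifies.
\end{itemize}
Interpret each new symbol by the item it names. Let $\Sp(\bb B)$ be the union of the $T_k$.
Derivations are finite, so every frame and every parallel pair over $\Sp(\bb B)$ already occurs over some $T_k$,
and it is dealt with in $T_{k+1}$.
This proves the surjectivity conditions, and bijectivity on tight arrows and globular cells.
Other cells reduce to globular ones by restriction.
\end{proof}

\subsection{Constructing the biequivalence}
The models in the next three statements need not be small.

\begin{lemma}\label{lem:lifting}
Every strict functor $\Syn_\F(T)\to\bb B$ has a strict lift along every strict surjective equivalence $\bb A\to\bb B$.
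\end{lemma}

\begin{proof}
We lift the interpretation by transfinite recursion on the declarations.
When a symbol is reached, its arity already has a value in $\bb A$.
Its value in $\bb B$ then lifts, by surjectivity or by fullness.
When an equation is reached, its two sides are parallel in $\bb A$ and have the same image, so they are equal.
\end{proof}

Given $\F$-functors $\Phi\colon\bb A\to\bb C$ and $\Psi\colon\bb B\to\bb C$, let $\mathrm{Iso}(\Phi,\Psi)$ be their iso-comma VDC.
Its objects are triples $(I,J,\theta\colon\Phi I\cong\Psi J)$.
Its loose arrows are triples $(\alpha,\beta,\theta)$, where $\theta\colon\Phi\alpha\To\Psi\beta$ is an invertible cell over the given isomorphisms.
Its tight arrows and cells are the pairs that commute with the $\theta$'s.

\begin{lemma}\label{lem:iso}
If $\bb A$ and $\bb B$ are split, then $\mathrm{Iso}(\Phi,\Psi)$ is a split $\F$-model whose two projections are strict.
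A functor into it from a split model preserves any part of the chosen structure that both of its components preserve.
\end{lemma}

\begin{proof}
To apply a constructor or a restriction, apply it in $\bb A$ and in $\bb B$.
The images under $\Phi$ and $\Psi$ solve isomorphic universal problems in $\bb C$. Hence:
\begin{quote}
$(*)$ there is exactly one isomorphism $\theta$ between the two images for which
the pairs of chosen universal arrows and cells belong to $\mathrm{Iso}(\Phi,\Psi)$.
\end{quote}
We choose this $\theta$.
Given an arrow or a cell to be factored, factor its two components.
The resulting pair commutes with the $\theta$'s, because the two composites to be compared
are factorizations of the same datum in $\bb C$.
This proves the universal properties, including (C2).
A cell with invertible components is invertible, which gives (C1), (L1), and (L2).

In each equation required for splitness, the two sides have the same components and the same universal cells in $\bb A$ and $\bb B$.
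By $(*)$ they also have the same $\theta$.
The last assertion follows from $(*)$ in the same way.
\end{proof}

\begin{proposition}\label{prop:strictify}
Every $\F$-functor $\Phi\colon\Syn_\F(T)\to\bb B$ into a split model is isomorphic to a strict one.
\end{proposition}

\begin{proof}
The first projection $\mathrm{Iso}(\Phi,1_{\bb B})\to\Syn_\F(T)$ is a surjective equivalence.
Indeed, $I$ lifts to $(I,\Phi I,1)$.
A loose arrow $\alpha$ lifts by restricting $\Phi\alpha$ along the inverses of the given isomorphisms.
The second component of a tight arrow or cell is obtained from the first by conjugation.
By Lemmas~\ref{lem:iso} and~\ref{lem:lifting}, the projection has a strict section.
Its second component is a strict functor, and its $\theta$'s form an isomorphism with $\Phi$.
\end{proof}

\begin{theorem}\label{thm:biequiv}
For every fragment $\F$, the $2$-functor $\Syn_\F\colon\mathbf{Spec}_\F\to\mathbf{CFVDC}_\F$ is a biequivalence.
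A pseudo-inverse sends $\bb D$ to $\Sp(\bb D^\spl)$.
\end{theorem}

\begin{proof}
On each hom-category, $\Syn_\F$ is fully faithful by definition and essentially surjective by Proposition~\ref{prop:strictify}.
Lemmas~\ref{lem:assoc} and~\ref{lem:split} give equivalences $\Syn_\F(\Sp(\bb D^\spl))\to\bb D^\spl\to\bb D$.
Equivalences of VDCs preserve all the universal properties involved, so these are equivalences in $\mathbf{CFVDC}_\F$.
\end{proof}

The proof treats (C1), (C2), (L1), and (L2) separately.
The theorem therefore remains true if any of them is dropped from both syntax and semantics.

Now let $\F\le\F'$. An $\F$-specification $T$ is also an $\F'$-specification, so there is a strict $\F$-functor
\[
j\colon\Syn_\F(T)\to\Syn_{\F'}(T)
\]
that sends each expression to itself.
It exhibits its codomain as a free $\F'$-model in the following sense.

\begin{proposition}\label{prop:free}
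Let $\bb G$ be an $\F'$-model, not necessarily small.
\begin{enumerate}
\item Every $\F$-functor $\Syn_\F(T)\to\bb G$ is isomorphic to $\Phi j$ for some $\F'$-functor $\Phi$.
\item For $\F'$-functors $\Phi,\Psi\colon\Syn_{\F'}(T)\to\bb G$,
every isomorphism $\Phi j\cong\Psi j$ is $\theta j$ for a unique isomorphism $\theta\colon\Phi\cong\Psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
In a split $\F'$-model, strict functors out of $\Syn_\F(T)$ and out of $\Syn_{\F'}(T)$ both correspond to interpretations of $T$.
Hence strict functors extend uniquely along $j$.
Part (1) follows by Lemma~\ref{lem:split} and Proposition~\ref{prop:strictify}.

For (2), an isomorphism $\Phi j\cong\Psi j$ is a functor $\Syn_\F(T)\to\mathrm{Iso}(\Phi,\Psi)$ with components $(j,j)$.
An isomorphism $\Phi\cong\Psi$ is a functor from $\Syn_{\F'}(T)$ with components $(1,1)$.
Both kinds are strict by Lemma~\ref{lem:iso}.
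The unique strict extension of a functor of the first kind has components that are strict extensions of $j$ along $j$.
These are identities, so the extension is of the second kind.
\end{proof}

\section{An embedding theorem}\label{sec:embed}

Throughout this section, $\bb D$ is a small $\F$-model.

\subsection{Presheaves on paths}
Let $\Pa$ be the category of paths in $\bb D$.
For $n\ge1$, a morphism $q\to(\alpha_1;\dots;\alpha_n)$ is a decomposition $q=q_1\cdots q_n$
together with cells $q_i\To\alpha_i$ whose adjacent tight sides agree.
The only morphisms into $\epsilon_X$ are the morphisms $\epsilon_{X'}\to\epsilon_X$ given by tight arrows $X'\to X$.
The endpoints are functors $d_0,d_1\colon\Pa\to\bb D_t$, and morphisms with matching endpoints can be concatenated.
Directly from the definition:
\begin{equation}\label{eq:decomp}
\text{every morphism into $p_1\cdots p_k$ is uniquely a concatenation $(h_1,\dots,h_k)$ of morphisms into the $p_i$.}
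\end{equation}
We write $u|h$ for the action of a morphism $h$ on an element $u$ of a presheaf.

\begin{definition}
The VDC $\Dhat$ has tight category $\Psh(\bb D_t)$.
A loose arrow $A\sto B$ is a presheaf $P$ on $\Pa$ with a map
\[
(\partial_0,\partial_1)\colon P\to\partial(A,B),\qquad\text{where }\ \partial(A,B)(p)=A(d_0p)\times B(d_1p).
\]
For a path $\vec P=(P_1;\dots;P_n)$ with $n\ge1$, a \emph{chain} over $p$ is a decomposition $p=p_1\cdots p_n$
with elements $u_i\in P_i(p_i)$ such that $\partial_1u_i=\partial_0u_{i+1}$.
By \eqref{eq:decomp}, chains form a loose arrow $*\vec P=P_1*\dots*P_n$.
For the empty path at $A$, let $*\vec P=\Delta_A$, where $\Delta_A(\epsilon_X)=A(X)$,
both boundary maps are identities, and $\Delta_A$ is empty on nonempty paths.
A cell $\vec P\To Q$ over $(f,g)$ is a map of presheaves $*\vec P\to Q$ lying over $\partial(f,g)$.
Cells are composed by substitution.
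\end{definition}

Since a chain of chains is a chain, the tautological cell $\vec P\To*\vec P$ is opcartesian.
Restrictions are pullbacks along $\partial(f,g)$.
Local products are given by $\top=\partial(A,B)$ and by pullbacks over it.
Thus $\Dhat$ is an equipment.

Put $yI=\bb D_t(-,I)$ and $y\alpha=\Pa(-,(\alpha))$.
For $p=(\alpha_1;\dots;\alpha_n)$, write $yp=(y\alpha_1;\dots;y\alpha_n)$.
By \eqref{eq:decomp} we have $*(yp)=\Pa(-,p)$, so the Yoneda lemma gives
\begin{equation}\label{eq:yoneda}
\{\,\text{cells }yp\To Q\text{ over }(a,b)\,\}\;\cong\;\{\,u\in Q(p)\mid\partial_0u=a,\ \partial_1u=b\,\}.
\end{equation}
Hence $y\colon\bb D\to\Dhat$ is a fully faithful functor.
It preserves restrictions and local products by their universal properties.

If $\odot\in\F$, let $W$ be the set of morphisms $(1,\varrho,1)\colon q\alpha\beta q'\to q\gamma q'$ of $\Pa$
in which $\varrho\colon(\alpha;\beta)\To\gamma$ is opcartesian.
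Otherwise let $W$ be empty.
A presheaf on $\Pa$ is \emph{local} if it sends the morphisms in $W$ to bijections.
Local presheaves are closed under limits.
They include each $y\beta$, by opcartesianness.
They include each $\partial(A,B)$ and $\Delta_A$, because the morphisms in $W$ have identity endpoints and join nonempty paths.
Let $\bb L$ be the full sub-VDC of $\Dhat$ with all objects and the local loose arrows.

\begin{lemma}\label{lem:ycomp}
Suppose that $\odot\in\F$ and that $\varrho\colon(\alpha;\beta)\To\gamma$ is opcartesian in $\bb D$.
Let $Q$ be local, and let $\vec R,\vec R'$ be arbitrary paths in $\Dhat$.
Then every cell $\theta\colon(\vec R;y\alpha;y\beta;\vec R')\To Q$ factors uniquely through $y\varrho$.
\end{lemma}

\begin{proof}
Consider a chain $(u,h,v)$ with $u\in(*\vec R)(q)$, $h\colon p\To\gamma$ over $(s,t)$, and $v\in(*\vec R')(q')$.
Let $\kappa_s$, $\kappa_t$, and $\kappa_{s,t}$ be the restriction cells of $\alpha[s;1]$, $\beta[1;t]$, and $\gamma[s;t]$.
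Write $h=\kappa_{s,t}\{h'\}$ with $h'$ globular.
By stability, $\varrho_{s,t}=\varrho[s;1;t]$ is opcartesian.
Since $Q$ is local, there is a unique $z(u,s,t,v)\in Q(q\,\gamma[s;t]\,q')$ with
\[
z(u,s,t,v)|(1,\varrho_{s,t},1)=\theta(u,\kappa_s,\kappa_t,v).
\]
We have $\kappa_{s,t}\{\varrho_{s,t}\}=\varrho\{\kappa_s;\kappa_t\}$.
So any factorization $\theta^+$ sends $(u,\kappa_{s,t},v)$ to $z(u,s,t,v)$, and by naturality it satisfies
\[
\theta^+(u,h,v)=z(u,s,t,v)|(1,h',1).
\]
This proves uniqueness. We now define $\theta^+$ by this formula.
It has the correct boundary because $\varrho_{s,t}$ and $h'$ are globular.

For naturality, let $(k,g,k')$ be a morphism into $qpq'$, where $g$ has endpoints $(a,b)$.
Let $c\colon\gamma[sa;tb]\To\gamma[s;t]$ be the canonical cell over $(a,b)$. Then
\[
z(u,s,t,v)|(k,c,k')=z(u|k,\,sa,\,tb,\,v|k'),
\]
because $(1,\varrho_{sa,tb},1)$ sends both sides to $\theta(u|k,\kappa_{sa},\kappa_{tb},v|k')$.
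Together with the equation $h'\circ g=c\circ(h\circ g)'$ in $\Pa$, this gives naturality.

Finally, let $h=\varrho\{h_1;h_2\}$. Write $h_1=\kappa_s\{h_1'\}$ and $h_2=\kappa_t\{h_2'\}$,
where the left side of $h_1'$ and the right side of $h_2'$ are identities.
Then $h'=\varrho_{s,t}\{h_1';h_2'\}$, and so
\[
\theta^+(u,h,v)=\theta(u,\kappa_s,\kappa_t,v)|(1,h_1',h_2',1)=\theta(u,h_1,h_2,v).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:hatext}
The equipment $\Dhat$ is closed. If $Q$ is local, then $P\ext Q$ and $Q\lift P$ are local for every $P$.
\end{lemma}

\begin{proof}
Let $P\colon A\sto B$ and $Q\colon A\sto C$.
Define $(P\ext Q)(p)$ to be the set of triples $(b,c,\phi)$, where $b\in B(d_0p)$, $c\in C(d_1p)$,
and $\phi\colon(P[1;b];yp)\To Q$ is a cell over $(1,c)$.
Explicitly, $\phi$ assigns an element $\phi(u,h)\in Q(qp')$ to each $h\colon p'\to p$ and each $u\in P(q)$
with $\partial_1u=b|d_0h$.
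A morphism $k$ into $p$ acts on $b$ and $c$ through its endpoints, and replaces $\phi$ by $(u,h)\mapsto\phi(u,k\circ h)$.

Define $\varpi(u,(b,c,\phi))=\phi(u,1)$.
A globular cell $\theta\colon(P;\vec R)\To Q$ factors through $\varpi$ by the map
\[
v\longmapsto\bigl(\partial_0v,\ \partial_1v,\ (u,h)\mapsto\theta(u,v|h)\bigr)\qquad(v\in*\vec R),
\]
and naturality forces this formula. So $\varpi$ is an extension.
A morphism $(1,\varrho,1)$ in $W$ fixes $b$ and $c$, and acts on $\phi$ by precomposition with $y\varrho$.
If $Q$ is local, this action is bijective by Lemma~\ref{lem:ycomp}.
\end{proof}

Let $\alpha\colon I\sto J$ and $Q\colon yI\sto C$. Since $y$ preserves restrictions, \eqref{eq:yoneda} gives
\begin{equation}\label{eq:repext}
\{\,\text{elements of }(y\alpha\ext Q)(p)\text{ over }(s,c)\,\}\;\cong\;
\{\,\text{elements of }Q(\alpha[1;s]\,p)\text{ over }(1_I,c)\,\}.
\end{equation}

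\begin{proposition}\label{prop:L}
The VDC $\bb L$ is a closed equipment with complete and cocomplete loose hom-categories.
The functor $y\colon\bb D\to\bb L$ is fully faithful.
It preserves restrictions, local products, and those of $\odot,\ext,\lift$ that belong to $\F$.
\end{proposition}

\begin{proof}
The VDC $\bb L$ is closed in $\Dhat$ under restrictions, local products, units, extensions, and lifts.
Local presheaves form a small-orthogonality class, so they are reflective in $\Psh(\Pa)$ \cite[Chapter 1]{AR94}.
Let $L$ be the reflector.
Since $\partial(A,B)$ is local, $L$ also reflects $\Dhat(A,B)=\Psh(\Pa)/\partial(A,B)$ onto $\bb L(A,B)$.
The latter is therefore complete and cocomplete.

Let $S$ be local. For any $Z$, the cells $(\vec R;Z;\vec R')\To S$ over $(f,g)$ correspond naturally to the globular cells
\[
Z\To\bigl((*\vec R)\ext S[f;g]\bigr)\lift(*\vec R').
\]
The codomain is local by Lemma~\ref{lem:hatext}.
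Comparing $Z=P*Q$ with $Z=L(P*Q)$ shows that $L(P*Q)$ is a composite of $P$ and $Q$ in $\bb L$.

The functor $y$ preserves composites by Lemma~\ref{lem:ycomp}.
By \eqref{eq:repext}, the comparison $y(\alpha\ext\beta)\to y\alpha\ext y\beta$ is given on each fibre by the bijection \eqref{eq:stable}.
\end{proof}

\subsection{Monoids and bimodules}
Put $\bb M=\Mod(\bb L)$. We write multiplications and actions with a dot.

\begin{proposition}\label{prop:M}
The VDC $\bb M$ is a model of all five constructors at level $1$, and its loose hom-categories have pullbacks.
\end{proposition}

\begin{proof}
It is a closed equipment by Theorem~\ref{thm:shulman} and Proposition~\ref{prop:L}.
Local products and pullbacks are those of $\bb L$, with componentwise actions.
The terminal monoid is $(1,1)$, and the product of $(A,M)$ and $(B,M')$ is $(A\times B,M\times M')$.
Here $M\times M'$ is the product of presheaves on $\Pa$, which is also the product $\times$ of loose arrows.
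As the unit on $(A,M)$ is $M$, conditions (C1) and (L1) hold.

Let $P\colon(A,M)\sto(B,M')$ be a bimodule. Put $A_P(X)=P(\epsilon_X)$, and let
\begin{equation}\label{eq:tab}
M_P(p)=\{\,(u,m,m',u')\mid m\cdot u'=u\cdot m'\,\}.
\end{equation}
Here $u\in A_P(d_0p)$ and $u'\in A_P(d_1p)$.
The element $m\in M(p)$ has boundary $(\partial_0u,\partial_0u')$, and $m'\in M'(p)$ has boundary $(\partial_1u,\partial_1u')$.
The presheaf $M_P$ is a finite limit of local presheaves, so it is local.
It is a monoid on $A_P$ under
\[
(u,m,m',u')\cdot(u',n,n',u'')=(u,\,m\cdot n,\,m'\cdot n',\,u''),
\]
since $m\cdot n\cdot u''=m\cdot u'\cdot n'=u\cdot m'\cdot n'$.

A cell from the empty path at $(C,M'')$ to $P$ over $(f,g)$ is a map $\nu\colon C\to A_P$ over $(f,g)$ such that
$f(n)\cdot\nu(\partial_1n)=\nu(\partial_0n)\cdot g(n)$ for all $n$ in $M''$.
Such a triple $(f,g,\nu)$ is exactly a monoid morphism into $(A_P,M_P)$.
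Hence $(A_P,M_P)$ is a tabulator of $P$.
Its unit is $M_P$.
By \eqref{eq:tab}, a cell into $M_P$ over $(t,t')$ is a pair of cells into $M$ and $M'$
that satisfies the equation of Definition~\ref{def:structures}(4).
So the tabulator is unital.
\end{proof}

Suppose that $\F\le\F'$ with $U\in\F'$, and let $j\colon\bb D\to\bb B$ be an $\F$-functor into a small $\F'$-model.
Define $n\colon\bb B\to\bb L$ by
\[
nB=\bb B_t(j-,B),\qquad(n\beta)(p)=\{\text{cells }jp\To\beta\text{ over any pair of tight arrows}\},
\]
with cells acting by postcomposition.
Each $n\beta$ is local because $j$ preserves composites when $\odot\in\F$.
The \emph{nerve} of $j$ is the functor $N=\Mod(n)\circ\iota\colon\bb B\to\bb M$. Thus $NB=(nB,nU_B)$.

\begin{lemma}\label{lem:nerve}
The nerve preserves restrictions, local products, binary tight products, and units.
It preserves tabulators if $\Tab\in\F'$. The object $N1$ is subterminal.
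\end{lemma}

\begin{proof}
The functor $n$ preserves restrictions, local products, and tight products by their universal properties,
and $N$ preserves units by construction.
By (C1) we have $nU_{B\times C}\cong nU_B\times nU_C$, so $N$ preserves binary products.
In particular the diagonal of $N1$ is invertible, which means that $N1$ is subterminal.

For $P=N\beta$, consider the comparison $N(\Tab\,\beta)\to(A_P,M_P)$.
It is bijective on the first component by Definition~\ref{def:structures}(3),
and on the second by Definition~\ref{def:structures}(4).
\end{proof}

Define $Y\colon\bb D\to\bb M$ by $Y=\Mod(y)\circ\iota$ if $U\in\F$, and by $Y=\iota\circ y$ otherwise.
Thus $YI$ is $(yI,yU_I)$ in the first case and $(yI,\Delta_{yI})$ in the second. In both cases $VY=y$.

At level $2$, call a local presheaf $P$ \emph{normal} if every map $P(\eta)\colon P(U_X)\to P(\epsilon_X)$ is bijective.
Let $\bb E$ be the full sub-VDC of $\bb M$ on the monoids $(A,M)$ that admit a tight arrow to $Y1$
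and, if the level is $2$, have $M$ normal.
It contains all bimodules between these monoids.

\begin{theorem}\label{thm:embed}
The VDC $\bb E$ is an $\Fbar$-model, and $Y\colon\bb D\to\bb E$ is a fully faithful $\F$-functor.
\end{theorem}

\begin{proof}
First consider $Y$ as a functor into $\bb M$.
By Lemma~\ref{lem:mod} and Proposition~\ref{prop:L}, it is fully faithful,
and it preserves restrictions, local products, and those of $U,\odot,\ext,\lift$ that belong to $\F$.

It also preserves binary products, and tabulators if $\Tab\in\F$.
If $U\in\F$, this is Lemma~\ref{lem:nerve} for the identity of $\bb D$.
If $U\notin\F$, the claim about products follows from $\Delta_{A\times B}=\Delta_A\times\Delta_B$.
In that case, for $P=Y\alpha$ we have $A_P\cong y(\Tab\,\alpha)$, and \eqref{eq:tab} reduces to $\Delta_{A_P}$,
which gives the claim about tabulators.

It follows that $Y1$ is subterminal in $\bb M$.
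At level $2$ each $yU_I$ is normal, because $\eta$ is opcartesian.
So $Y$ lands in $\bb E$, and $Y1$ is terminal there.

The VDC $\bb E$ inherits restrictions, local products, units, composites, extensions, and lifts from $\bb M$.
Binary products and tabulators of data in $\bb E$ admit tight arrows to $Y1$.
At level $2$ they are normal, being finite limits of presheaves that are normal by assumption, by construction,
or by Lemma~\ref{lem:normal}.
Hence $\bb E$ is closed under them, and it satisfies (C1) and (C2).
At levels $1$ and $2$ we have $yU_1\cong y\top=1$, so $Y1$ is the terminal monoid and (L1) holds.
At level $2$, condition (L2) is Proposition~\ref{prop:L2}.
\end{proof}

\begin{remark}
The stability requirement in Definition~\ref{def:fragment} cannot be dropped from this theorem.
Composites, extensions, and lifts in an equipment are stable,
and a fully faithful functor that preserves them and restrictions reflects their stability.
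\end{remark}

\section{Conservativity of the constructors}\label{sec:cons}

\subsection{Gluing along the nerve}
Fix an $\F$-specification $T$. Put $\bb D=\Syn_\F(T)$ and $\bb B=\Syn_{\Fbar}(T)$.
Let $Y\colon\bb D\to\bb E$ be the embedding of Theorem~\ref{thm:embed},
and let $N\colon\bb B\to\bb M$ be the nerve of $j\colon\bb D\to\bb B$.
Applying $j$ to tight arrows and cells defines a transformation $\xi\colon Y\to Nj$.
When $U\notin\F$, the value of $\xi_I$ on $\Delta_{yI}$ is the one forced by preservation of the monoid unit.

Let $\bb G$ be the comma VDC of $\bb E$ over $N$.
Its objects are triples $(A,I,a)$ with $A\in\bb E$, $I\in\bb B$, and $a\colon A\to NI$.
A loose arrow $(A,I,a)\sto(B,J,b)$ is a triple $(P,\alpha,\phi)$ with $\phi\colon P\To N\alpha$ over $(a,b)$.
We call $a$ and $\phi$ the \emph{connecting maps}.
Tight arrows and cells are the pairs that commute with the connecting maps.
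For a cell $(\theta,\mu)$, this means
\begin{equation}\label{eq:glue}
\phi\{\theta\}=(N\mu)\{\phi_1;\dots;\phi_n\},
\end{equation}
where the right-hand side is $(N\mu)\{a\}$ when $n=0$.
Let $\pi\colon\bb G\to\bb B$ be the projection.

\begin{lemma}\label{lem:glue}
The VDC $\bb G$ is an $\Fbar$-model, and $\pi$ is an $\Fbar$-functor.
All the structure other than extensions and lifts is computed componentwise in $\bb E$ and $\bb B$.
\end{lemma}

\begin{proof}
Form a restriction, a local product, a binary product, or a tabulator in the two components.
By Lemma~\ref{lem:nerve}, the image under $N$ of the second component is again universal.
So there is a unique connecting map that is compatible with the universal data.
By the uniqueness part of the same universal property, componentwise factorizations commute with the connecting maps.
The terminal object is $(Y1,1,\xi_1)$, since $N1$ is subterminal.

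Next, form a unit or a composite in the two components.
The first component is opcartesian in $\bb M$, so \eqref{eq:glue} determines a unique connecting map.
For a componentwise factorization, \eqref{eq:glue} can be tested after precomposing with this opcartesian cell, and there it holds.
Thus $\bb G$ is an equipment, and stability is automatic.
Conditions (C1), (L1), and (L2) hold componentwise whenever they are required.
For (C2), componentwise factorizations satisfy \eqref{eq:glue}
because $N$ preserves units and $N(\Tab\,\beta)$ is a unital tabulator in $\bb M$.

Finally, let $(P,\alpha,\phi)\colon(A,I,a)\sto(B,J,b)$ and $(Q,\beta,\psi)\colon(A,I,a)\sto(C,K,c)$.
Let $R$ be the pullback in $\bb M(B,C)$ of
\begin{equation}\label{eq:pullback}
P\ext Q\longrightarrow P\ext\bigl((N\beta)[a;c]\bigr)\xleftarrow{\ \chi\ }\bigl(N(\alpha\ext\beta)\bigr)[b;c].
\end{equation}
The first map is induced by $\psi$, and $\chi$ is the transpose of $(N\varpi)\{\phi;\kappa\}$.
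The second projection of the pullback makes $(R,\alpha\ext\beta)$ a loose arrow of $\bb G$.

Consider a globular cell $(\theta,\mu)$ into this loose arrow.
By \eqref{eq:glue}, the second projection of $\theta$ is determined by $\mu$.
So the cell amounts to a cell $\theta_1$ into $P\ext Q$ and a cell $\mu$ into $\alpha\ext\beta$
that induce the same cell into the middle term of \eqref{eq:pullback}.
After transposing $\theta_1$ and $\mu$, this condition is exactly \eqref{eq:glue} for a cell into $(Q,\beta,\psi)$.
Hence $(R,\alpha\ext\beta)$ is the extension, and $\pi$ preserves it.
\end{proof}

\begin{lemma}\label{lem:Ytilde}
The assignments $I\mapsto(YI,jI,\xi_I)$ and $\alpha\mapsto(Y\alpha,j\alpha,\xi_\alpha)$
define an $\F$-functor $\widetilde Y\colon\bb D\to\bb G$ with $\pi\widetilde Y=j$.
\end{lemma}

\begin{proof}
Since $Y$ and $j$ are $\F$-functors, $\widetilde Y$ preserves the componentwise structure.
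Suppose that $\ext\in\F$, and let $\alpha\colon I\sto J$ and $\beta\colon I\sto K$ be in $\bb D$.
We claim that the map $\chi$ of \eqref{eq:pullback} is invertible for $\widetilde Y\alpha$ and $\widetilde Y\beta$.
Equivalently, the cell
\[
\bigl(\,Y\alpha\;;\;(N(j\alpha\ext j\beta))[\xi_J;\xi_K]\,\bigr)\To(Nj\beta)[\xi_I;\xi_K]
\]
is an extension in $\bb M$. By Lemma~\ref{lem:mod}(2), it suffices to check this in $\bb L$.
By \eqref{eq:repext}, the transpose in $\bb L$ acts on the fibre over $p$ and $(s,t)$ as the canonical map
\[
\{\,jp\To j\alpha\ext j\beta\text{ over }(js,jt)\,\}\longrightarrow
\{\,j(\alpha[1;s])\,jp\To j\beta\text{ over }(1,jt)\,\}.
\]
As $j$ preserves restrictions, this is the bijection \eqref{eq:stable} in $\bb B$. This proves the claim.

It follows that $R\cong Y\alpha\ext Y\beta$.
The two components of the comparison $\widetilde Y(\alpha\ext\beta)\To\widetilde Y\alpha\ext\widetilde Y\beta$
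are then the comparisons for $Y$ and for $j$, which are invertible.
\end{proof}

\subsection{Comparing the fragments}
\begin{theorem}\label{thm:cons}
Let $\F\le\F'$. The functor $j\colon\Syn_\F(T)\to\Syn_{\F'}(T)$ is fully faithful for every $\F$-specification $T$
if and only if $\F$ and $\F'$ have the same level.
\end{theorem}

\begin{proof}
Suppose first that $\F'=\Fbar$, and keep the notation above.
By Lemmas~\ref{lem:glue} and~\ref{lem:Ytilde} and Proposition~\ref{prop:free}(1),
there are an $\Fbar$-functor $\Phi\colon\bb B\to\bb G$ and an isomorphism $\sigma\colon\Phi j\cong\widetilde Y$.
By Proposition~\ref{prop:free}(2), the isomorphism $\pi\sigma\colon\pi\Phi j\cong j$ is $\zeta j$
for some $\zeta\colon\pi\Phi\cong1_{\bb B}$.

The functor $\widetilde Y$ is faithful on tight arrows and cells because $Y$ is. Hence so is $j$.

Let $\mu\colon jp\To j\beta$ be a globular cell of $\bb B$, where $p=(\alpha_1;\dots;\alpha_n)$.
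Conjugating $\Phi\mu$ by $\sigma$ gives a globular cell $\widetilde Yp\To\widetilde Y\beta$.
Its second component is $\mu$, by the naturality of $\zeta$.
Its first component is $Y\mu_0$ for some $\mu_0\colon p\To\beta$, since $Y$ is fully faithful.
Equation \eqref{eq:glue} now reads
\[
\xi_\beta\{Y\mu_0\}=(N\mu)\{\xi_{\alpha_1};\dots;\xi_{\alpha_n}\}.
\]
Both sides are maps out of $*(yp)=\Pa(-,p)$. Evaluating them at $1_p$ gives $j\mu_0=\mu$.

In the same way, a tight arrow $f\colon jI\to jJ$ gives $f_0\colon I\to J$ with $\xi_J\circ Yf_0=Nf\circ\xi_I$.
Evaluating at $1_I$ gives $jf_0=f$.
Non-globular cells reduce to globular ones by restriction. So $j$ is fully faithful.

If $\F'$ is any fragment of the same level as $\F$, then $\overline{\F'}=\Fbar$.
In the sequence $\Syn_\F(T)\to\Syn_{\F'}(T)\to\Syn_{\Fbar}(T)$, the composite and the second functor are fully faithful.
Hence so is the first.

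Conversely, suppose that $\F$ has level $0$ and $\F'$ has level at least $1$.
Let $T$ declare one protype $\rho\colon1\sto1$.
In $\F'$, the cell $\rho\To\top\cong U_1$ and the action of the unit give a proterm $(\rho;\rho)\To\rho$.
By Theorem~\ref{thm:embed}, $\bb N_{\mathrm{lin}}$ embeds in a model of all five constructors at level $0$,
which is in particular an $\F$-model.
After splitting this model, interpret $\rho$ as the image of $\{1\}$.
Since $\{2\}\not\subseteq\{1\}$, there is no such proterm in $\F$.

It remains to treat the case where $\F$ has level $1$ and $\F'$ has level $2$.
Let $T$ declare protypes $\rho,\omega\colon1\sto1$ and a proterm $(\rho;\rho)\To\omega$.
In $\F'$, conditions (L1) and (L2) and the isomorphism $1\times1\cong1$ give
\[
\rho\wedge\rho\cong(\rho\odot\top)\wedge(\top\odot\rho)\cong(\rho\wedge\top)\odot(\top\wedge\rho)\cong\rho\odot\rho .
\]
The diagonal of $\rho$ then yields a proterm $\rho\To\omega$.
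Embed $\bb N_{\mathrm{aff}}$ in a model of all five constructors at level $1$, and interpret $\rho$ by $1$ and $\omega$ by $2$.
Since $1+1\ge2$ and $1<2$, this interprets $T$ and shows that there is no such proterm in $\F$.
\end{proof}

\begin{corollary}\label{cor:internal}
Let $\bb D$ be a small $\F$-model, and put $T=\Sp(\bb D^\spl)$.
Consider the calculus $\Fbar$ over $T$, which has all five constructors.
Its terms and proterms whose arities are written in $\F$, taken up to derivable equality,
correspond bijectively to the tight arrows and globular cells of $\bb D$ with the corresponding boundaries.
In particular, this applies at level $0$ to every small CFVDC.
\end{corollary}

\begin{proof}
Both $\Syn_\F(T)\to\bb D$ and $\Syn_\F(T)\to\Syn_{\Fbar}(T)$ are fully faithful,
by Theorems~\ref{thm:biequiv} and~\ref{thm:cons}.
\end{proof}

\subsection{Examples}
\begin{example}[Enrichment without colimits]
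Let $\mathcal V$ be a monoidal category with finite products.
The VDC of $\mathcal V$-categories, functors, and profunctors is a model of $\{U\}$ at level $1$,
with both kinds of products computed pointwise in $\mathcal V$.
It need not have composites, extensions, or tabulators.
After enlarging the universe, Corollary~\ref{cor:internal} applies to it.
A derivation may therefore use formal coends, ends, and comma objects freely.
If its conclusion does not mention them, it determines a $\mathcal V$-functor or a $\mathcal V$-natural family,
and any equation derived between such conclusions holds.
\end{example}

\begin{example}[Kan extensions]
In \cite[\S5]{Nas24}, the isomorphism $\mathrm{Lan}_{G'}\mathrm{Lan}_GF\cong\mathrm{Lan}_{G'G}F$
is derived using $U$, $\ext$, and $\odot$, although its hypotheses and conclusion involve only $U$ and $\ext$.
By Theorem~\ref{thm:cons}, that derivation determines a unique protype isomorphism in the calculus without $\odot$.
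\end{example}

\section{Future Work}
Our conservativity theorem assumes (C1) for units and (C2) for tabulators,
and it does not cover the presheaf types or the dependent layer of VETT \cite{NL23}.
Presheaf types would require an account of size in the embedding theorem.
The gluing construction of Section~\ref{sec:cons} may also lead to normal forms,
and so to a decision procedure for specifications without equations.
Finally, we do not know whether the calculus at level $2$, over such specifications,
proves every equation that is valid for ordinary categories and profunctors.

\appendix
\section{Cartesianness of the Target of the Embedding}\label{app}

We keep the notation of Section~\ref{sec:embed} and assume that $\F$ has level $2$.

\begin{lemma}\label{lem:normal}
Every bimodule $P\colon(A,M)\sto(B,M')$ in $\bb E$ is normal.
\end{lemma}

\begin{proof}
For $a\in A(X)$, let $\tilde e_a\in M(U_X)$ be the unique element for which $\tilde e_a|\eta$ is the monoid unit at $a$.
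We show that $u\mapsto\tilde e_{\partial_0u}\cdot u$ is inverse to $P(\eta)$.
The unit law gives $(\tilde e_{\partial_0u}\cdot u)|\eta=u$.

Let $v\in P(U_X)$ and $a=\partial_0v$.
The canonical cell $m\colon(U_X;U_X)\To U_X$ is opcartesian, and it satisfies $m\{\eta;1\}=m\{1;\eta\}=1$.
Since $P$ is local, $\tilde e_a\cdot v=w|m$ for some $w\in P(U_X)$.
Acting on this equation by $(\eta,1)$ gives $v=w$.
Acting by $(1,\eta)$ gives $\tilde e_a\cdot(v|\eta)=w$.
Hence $v=\tilde e_a\cdot(v|\eta)$.
\end{proof}

\begin{proposition}\label{prop:L2}
The equipment $\bb E$ satisfies (L2).
\end{proposition}

\begin{proof}
For $n\ge1$, let $\bb D_n$ be the category of paths of length $n$ and rows of unary cells.
It has finite products, given by $\times$ and $\top$.
Conditions (L1) and (L2) in $\bb D$ imply that the composition functor $c_2\colon\bb D_2\to\bb D_1$ preserves finite products.
Hence so does $c_3\colon\bb D_3\to\bb D_1$.
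The left Kan extensions $(c_n)_!\colon\Psh(\bb D_n)\to\Psh(\bb D_1)$, for $n=2,3$, then preserve binary products.
Indeed, they do so on representables, and products of presheaves preserve colimits in each variable.

Every path in $\bb D$ has a composite.
So $\bb D_1$ is reflective in $\Pa$, and the units of the reflection are the opcartesian cells.
A normal presheaf inverts these units, since each is built from isomorphisms, morphisms in $W$, and cells $\eta$.
Conversely, the reflector inverts $W$ and every $\eta$.
Therefore restriction $P\mapsto P^\flat$ to $\bb D_1$ is an equivalence from normal presheaves to $\Psh(\bb D_1)$.

Let $\vec P=(P_1;\dots;P_n)$ be a path of normal loose arrows.
Let $\langle\vec P\rangle$ be the presheaf on $\bb D_n$ whose elements at $(\alpha_1;\dots;\alpha_n)$
are the chains with $u_i\in P_i(\alpha_i)$.
A map $*\vec P\to S$ is a natural transformation between two presheaves on the category of composable $n$-tuples of paths.
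That category contains $\bb D_n$ as a reflective subcategory.
If $S$ is normal, both presheaves invert the units of this reflection,
so the transformation is freely determined by its restriction to $\bb D_n$.
Thus, for normal $S$, maps $*\vec P\to S$ correspond naturally to maps $(c_n)_!\langle\vec P\rangle\to S^\flat$.
Taking $S=\partial(A,C)$ shows that the correspondence respects boundaries.

Now let $P$ and $Q$ be composable bimodules in $\bb E$, with middle monoid $(B,M)$.
They are normal by Lemma~\ref{lem:normal}.
The two actions of $M$ induce a pair of maps
\[
(c_3)_!\langle P;M;Q\rangle\rightrightarrows(c_2)_!\langle P;Q\rangle ,
\]
and the unit of $M$ induces a common section.
Let $H(P,Q)$ be the coequalizer.
It represents the cells of $\bb L$ from $(P;Q)$ into normal loose arrows that are balanced over $M$.
The composite $P\odot Q$ in $\bb E$ represents the same cells by Theorem~\ref{thm:shulman},
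and it is normal by Lemma~\ref{lem:normal}.
Hence $(P\odot Q)^\flat\cong H(P,Q)$, naturally with respect to rows of unary cells.

The product $\times$ of loose arrows in $\bb E$ is the product of the underlying presheaves,
and the same holds for the middle monoids.
So $\langle P;Q\rangle$ and $\langle P;M;Q\rangle$ preserve binary products as functors of $(P,Q)$.
The functors $(c_n)_!$ preserve them too, and reflexive coequalizers of presheaves commute with finite products.
Therefore $H$ preserves binary products.
This says that $(-)^\flat$ inverts the canonical cell
\[
(P\times P')\odot(Q\times Q')\To(P\odot Q)\times(P'\odot Q').
\]
Both sides are normal, so the cell is a bijective map of bimodules, and hence invertible.
\end{proof}

\end{document}
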